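\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}

\title[Intersection cohomology of orbit closures of complexes]{Local intersection cohomology of all orbit closures in varieties of linear and circular complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Reineke computed the local intersection cohomology of the irreducible components of varieties of complexes. We give a closed positive formula for every orbit closure, and extend it to circular complexes. We also compute the stalks of all parity sheaves on these varieties in every characteristic. For ordinary complexes the answer does not depend on the coefficient field. As an application we obtain a product formula for the generating function of the multiplicities of an arbitrary simple module of quantum affine $\mathfrak{sl}_2$ in standard modules.
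\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge1$, read indices modulo $n$, and let $\NN=\{0,1,\dots\}$. For $k\in\ZZ^n$ put $|k|=\sum k_i$ and $(\partial k)_i=k_{i-1}+k_i$. Let $\one=(1,\dots,1)$. Vectors are ordered componentwise.

Let $V_1,\dots,V_n$ be complex vector spaces of dimensions $d_1,\dots,d_n$. The variety of \emph{circular complexes} consists of the tuples $(f_i\colon V_i\to V_{i+1})_{i\in\ZZ/n}$ with $f_{i+1}f_i=0$. The orbits of $\Gamma=\prod \mathrm{GL}(V_i)$ on it are
\[
\OO_r=\{f:\operatorname{rk}f_i=r_i\text{ for all }i\},\qquad r\in\NN^n,\quad h(r):=d-\partial r\ge0 .
\]
Here $h(r)$ is the vector of Betti numbers. The closure of $\OO_r$ is $X_r=\bigcup_{s\le r}\OO_s$. The \emph{linear case} is the case $r_n=0$. It gives exactly the orbit closures in the Buchsbaum--Eisenbud variety of complexes $V_1\to\dots\to V_n$.

Let $\IC_r$ be the rational intersection complex of $X_r$, normalized to be $\QQ$ in degree $0$ on $\OO_r$. The \emph{stalk polynomial} of a complex $K$ at $f$ is $\sum_j\dim\mathcal H^{j}_f(K)\,q^{j/2}$.

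\subsection*{Previous results}
The stalk polynomials of $\IC_r$ are finite or affine Kazhdan--Lusztig polynomials, by work of Zelevinsky and Lusztig (see \cite{H2}), so they can be computed recursively. To my knowledge the best closed formula is that of Fang and Reineke \cite[Theorem 5.1]{FR}. It covers the linear case when $h=h(r)$ is \emph{sparse}, meaning $h_ih_{i+1}=0$ for $1\le i<n$. These $X_r$ are the irreducible components. Fang, Kus and Reineke \cite{FKR} deduced from it the multiplicities of the sparse simple modules of quantum affine $\mathfrak{sl}_2$ in standard modules.

Two small cases are classical: determinantal varieties (linear, $n=2$) and square-zero matrices ($n=1$, \cite{L}). For cyclic quivers, Henderson \cite{H1} treated orbits with at most two indecomposable summands, and Ma \cite{Ma} computed inverse Kazhdan--Lusztig polynomials of completely periodic type.

\subsection*{New results}
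We remove three restrictions from the theorem of Fang and Reineke: sparseness, linearity, and coefficients of characteristic zero.

For $a,b\in\ZZ$ let $\qb ab=\prod_{s=1}^b\frac{1-q^{a-b+s}}{1-q^s}$ if $b\ge0$, and $\qb ab=0$ if $b<0$. For $\varepsilon\in\{0,1\}$ and $e,a,b\in\ZZ$ put
\[
F_\varepsilon(e;a,b)=\sum_{\varepsilon\le t\le b}q^{t(t+e)}\qb{a-\varepsilon}{t-\varepsilon}\qb{b+\varepsilon}{t+\varepsilon}.
\]
For $e\in\ZZ^n$ and $m\in\NN^n$ put
\begin{equation}\label{G}
G(e,m)=\prod_iF_0(e_i;m_{i-1},m_i)-\prod_iF_1(e_i;m_{i-1},m_i).
\end{equation}
The second product vanishes if some $m_i=0$. So it is absent in the linear case, and $G(e,0)=1$. Finally, for $h\in\ZZ^n$ and $k\in\NN^n$ put
\begin{equation}\label{P}
P(h,k)=\sum_{k^0+k^1+\dots=k}\ \prod_{j\ge0}q^{j|k^j|}\,
G\bigl(h-j\one+\partial(k^{j+1}+k^{j+2}+\cdots),\,k^j\bigr).
\end{equation}
The sum is over the sequences of vectors $k^j\in\NN^n$ with sum $k$ such that
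\[
k^j_i=0\quad\text{whenever}\quad j>\min(h_i,h_{i+1}).
\]

\begin{thmA}
Let $\OO_r$ be any orbit, $h=h(r)$, and $0\le k\le r$. The stalk polynomial of $\IC_r$ on $\OO_{r-k}$ is $P(h,k)$. Every factor $G$ occurring in \eqref{P} lies in $\NN[q]$.
\end{thmA}

In the linear sparse case only the term $k^0=k$ occurs, and we get $\prod_iF_0(h_i;k_{i-1},k_i)$. Since $F_0(0;a,b)=\qb{a+b}b$, this is the formula of \cite{FR}.

For a non-sparse example take $n=3$ and $k=(1,1,0)$, and write $\langle x\rangle=1+q+\dots+q^x$. Then
\[
P(h,k)=\langle\min(h_1,h_2)\rangle\langle\min(h_2,h_3)\rangle+q^{h_2+1}\langle\min(h_1,h_2,h_3)\rangle .
\]
For a circular example take $n=2$, $h=0$ and $k=r=(1,1)$. Then $X_r$ is the cone over $(\mathbb P^1)^3$, and $P(h,k)=(1+q)^2-q^2=1+2q$.

Now let $\Bbbk$ be any field. Let $\mathcal E_r$ be the indecomposable $\Gamma$-equivariant parity complex \cite{JMW} with support $X_r$ that is $\Bbbk$ in degree $0$ on $\OO_r$. Its existence is shown in Section~\ref{modular}. Let $\Delta(\nu)$ and $L(\nu)$ be the Weyl module and the simple module of $\mathrm{SL}_2(\overline\Bbbk)$ with highest weight $\nu$.

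\begin{thmB}
Let $h=h(r)$, $\mu=\min_ih_i$ and $0\le k\le r$. The stalk polynomial of $\mathcal E_r$ on $\OO_{r-k}$ is
\[
\sum_{j=0}^{\min_ik_i}[\Delta(\mu+2j):L(\mu)]\;q^{j|h|+nj^2}\,P(h+2j\one,\,k-j\one).
\]
In the linear case $\mathcal E_r$ is the intersection complex of $X_r$ with coefficients in $\Bbbk$, and Theorem A holds over every coefficient field.
\end{thmB}

For the application, fix $a,\zeta\in\mathbb C^\times$ with $\zeta$ not a root of unity. Let $M(d)$ and $S(d)$ be the standard and the simple $U_\zeta(\widehat{\mathfrak{sl}}_2)$-module with Drinfeld polynomial $\prod_{i=1}^n(1-\zeta^{2i}au)^{d_i}$. We use Nakajima's theorem \cite[Theorem 8.6]{N1} in the form given in \cite[\S3.3, \S5]{FKR}. It says that $[M(d):S(h)]=0$ unless $d=h+\partial k$ with $k\in\NN^n$ and $k_n=0$, and that in this case the multiplicity is the total dimension of the stalk of $\IC_k$ at $0$.

\begin{corC}
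For every $h\in\NN^n$,
\[
\sum_{k\in\NN^n,\ k_n=0}[M(h+\partial k):S(h)]\,z^k
=\prod_{j\ge0}\Bigl(\sum_{J}\prod_{i\in J}(-z_i)\Bigr)^{-1}.
\]
In the $j$-th factor, $J$ runs over the subsets of $\{1\le i<n:\min(h_i,h_{i+1})\ge j\}$ that contain no two consecutive integers.
\end{corC}

As in \cite{KL,FR}, we identify the stalks by self-duality and a degree bound. The new idea is to let $h$ range over $\ZZ^n$ and to pass from $h-\one$ to $h$. The function $G$ is the kernel of an operator that performs this step and preserves self-duality.

\section{Resolutions and self-duality}

For $h\in\ZZ^n$ and $k\in\NN^n$ define
\begin{gather*}
D(h,k)=\tfrac12\sum_i\bigl((h+\partial k)_i^2-h_i^2\bigr),\qquad
N(h,k)=\prod_i\qb{(h+\partial k)_i}{k_i},\\
R(h,k)=\prod_iq^{k_i(k_i-1)/2}\,\frac{\prod_{s=1}^{(\partial k)_i}(q^{h_i+s}-1)}{\prod_{s=1}^{k_i}(q^s-1)} .
\end{gather*}
We have
\begin{equation}\label{D}
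D(h,l+m)=D(h,l)+D(h+\partial l,m),\qquad D(h,k)=D(h-\one,k)+2|k|.
\end{equation}
A bar denotes the substitution $q\mapsto q^{-1}$.

Let $h=h(r)$. Consider the usual resolution
\[
Z_r=\{(f,U):\ U_i\subset V_i,\ \operatorname{codim}U_i=r_i,\ \operatorname{im}f_{i-1}\subset U_i\subset\ker f_i\}
\xrightarrow{\ \pi_r\ }X_r .
\]
The variety $Z_r$ is a vector bundle with fibre $\bigoplus\Hom(V_i/U_i,U_{i+1})$ over a product of Grassmannians. Its dimension is $\sum_i(\partial r)_i(d_i-r_i)=D(h,r)$. The map $\pi_r$ is projective, and it is an isomorphism over $\OO_r$, where $U_i=\ker f_i$. By \eqref{D}, $\OO_{r-k}$ has codimension $D(h,k)$ in $X_r$.

The fibre over $f\in\OO_{r-k}$ is the product of the Grassmannians of subspaces of codimension $k_i$ in $\ker f_i/\operatorname{im}f_{i-1}$. Hence $R\pi_{r*}\QQ$ has stalk polynomial $N(h,k)$ on $\OO_{r-k}$.

\begin{lemma}\label{count}
For all $h\in\ZZ^n$ and $k\in\NN^n$,
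\[
N^*(h,k):=q^{D(h,k)}\,\overline{N(h,k)}=\sum_{0\le l\le k}N(h,l)\,R(h+\partial l,k-l).
\]
\end{lemma}

\begin{proof}
First let $h\ge0$. Take $d=h+\partial k$ and count the points of $Z_k$ over $\mathbb F_q$. The vector bundle description gives $N^*(h,k)$ points.

A complex with ranks $m$ and Betti numbers $e$ is given by flags $\operatorname{im}f_{i-1}\subset\ker f_i\subset V_i$ and isomorphisms $V_i/\ker f_i\to\operatorname{im}f_i$. There are $R(e,m)$ such data. Counting along the fibres of $\pi_k$ therefore gives the right side.

For fixed $k$, both sides are Laurent polynomials in $q^{h_1},\dots,q^{h_n}$ with coefficients in $\QQ(q)$ independent of $h$. So the identity extends from $\NN^n$ to $\ZZ^n$.
\end{proof}

Let $\Lambda\subset\NN^n$ be a lower set. Call $\varphi\colon\Lambda\to\QQ(q)$ \emph{$h$-self-dual} if
\begin{equation}\label{SD}
q^{D(h,k)}\,\overline{\varphi(k)}=\sum_{0\le l\le k}\varphi(l)\,R(h+\partial l,k-l)\qquad\text{for all }k\in\Lambda .
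\end{equation}

\begin{lemma}\label{crit}
Write $\varphi(k)=\sum_{l\le k}c(l)N(h+\partial l,k-l)$, which determines $c$ uniquely. Then $\varphi$ is $h$-self-dual if and only if $c(l)=q^{D(h,l)}\overline{c(l)}$ for all $l\in\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{D}, the left side of \eqref{SD} is $\sum_lq^{D(h,l)}\overline{c(l)}\,N^*(h+\partial l,k-l)$. By Lemma~\ref{count}, the right side is $\sum_lc(l)N^*(h+\partial l,k-l)$. Since $N(\cdot,0)=N^*(\cdot,0)=1$, both assertions follow by triangularity.
\end{proof}

\begin{lemma}\label{char}
Let $h=h(r)$, and let $\varphi(k)$ be the stalk polynomial of $\IC_r$ on $\OO_{r-k}$. Then $\varphi$ is the unique $h$-self-dual function $\{0\le k\le r\}\to\ZZ[q]$ such that $\varphi(0)=1$ and $2\deg\varphi(k)<D(h,k)$ for $k\ne0$.
\end{lemma}

\begin{proof}
The stabilizers in $\Gamma$ are automorphism groups of quiver representations, so they are connected. By the decomposition theorem \cite{BBD}, $R\pi_{r*}\QQ$ is the direct sum of $\IC_r$ and shifts of complexes $\IC_s$ with $s<r$. The fibres have no odd cohomology. Hence the shifts are even and $\IC_r$ has no odd stalks.

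Taking stalks gives an identity of unitriangular matrices indexed by the orbits,
\begin{equation}\label{NCP}
\mathsf N=\mathsf C\,\mathsf P .
\end{equation}
Here $\mathsf N_{r,s}=N(h(r),r-s)$ for $s\le r$, and $\mathsf P_{r,s}$ is the stalk polynomial of $\IC_r$ on $\OO_s$. The coefficient of $q^j$ in $\mathsf C_{r,s}$ is the multiplicity of $\IC_s[-2j]$ in $R\pi_{r*}\QQ$.

Verdier duality gives $\mathsf C_{r,s}=q^{\dim\OO_r-\dim\OO_s}\overline{\mathsf C_{r,s}}$. The inverse matrix has the same symmetry. So $\mathsf P=\mathsf C^{-1}\mathsf N$ and Lemma~\ref{crit} show that $\varphi$ is $h$-self-dual. The degree bound is the support condition for $\IC_r$.

For uniqueness, \eqref{SD} expresses $q^{D(h,k)}\overline{\varphi(k)}-\varphi(k)$ through the values $\varphi(l)$ with $l<k$. The degree bound then determines $\varphi(k)$.
\end{proof}

\section{The key identity}

We use two forms of the $q$-Vandermonde identity, valid for all $x,y,c\in\ZZ$:
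\begin{gather}
\sum_sq^{s(y-c+s)}\qb xs\qb y{c-s}=\qb{x+y}c,\label{V1}\\
\sum_lq^{l(y+1)}\qb{x-1+l}l\qb{y+c-l}{c-l}=\qb{x+y+c}c.\label{V2}
\end{gather}

\begin{lemma}\label{local}
For $\varepsilon\in\{0,1\}$, $e,a,b\in\ZZ$ and $j\in\NN$,
\begin{multline*}
\sum_{l\ge0}q^{(1+\varepsilon)l}\qb lj\qb{e-1+l}lF_\varepsilon(e+l;a,b-l)\\
=q^{(1+2\varepsilon)j+\varepsilon(e+\varepsilon)}\qb{e-1+j}j\qb{e+a+b}{b-j-\varepsilon}.
\end{multline*}
\end{lemma}

\begin{proof}
First let $j=0$. The left side is
\[
\sum_{\varepsilon\le t\le b}q^{t(t+e)}\qb{a-\varepsilon}{t-\varepsilon}\sum_{l=0}^{b-t}q^{l(t+\varepsilon+1)}\qb{e-1+l}l\qb{b-l+\varepsilon}{b-t-l}.
\]
By \eqref{V2} the inner sum is $\qb{e+b+\varepsilon}{b-t}$. Now apply \eqref{V1} with
\[
s=t-\varepsilon,\quad x=a-\varepsilon,\quad y=e+b+\varepsilon,\quad c=b-\varepsilon .
\]
Since $s(y-c+s)=t(t+e)-\varepsilon(e+\varepsilon)$, this gives the claim.

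For general $j$ write $l=j+l'$ and use
\[
\qb lj\qb{e-1+l}l=\qb{e-1+j}j\qb{e+j-1+l'}{l'} .
\]
Then apply the case $j=0$ with $(e+j,a,b-j)$ in place of $(e,a,b)$.
\end{proof}

\begin{prop}\label{key}
For all $h\in\ZZ^n$ and $k\in\NN^n$,
\begin{equation}\label{K}
N(h,k)=\sum_{0\le l\le k}q^{|l|}\,N(h-\one,l)\,G(h+\partial l,k-l).
\end{equation}
\end{prop}

\begin{proof}
Put $d=h+\partial k$. For $0\le x\le k_{i-1}$ and $0\le y\le k_i$ define
\[
T^\varepsilon_i(x,y)=q^{(1+\varepsilon)y-\varepsilon x}\qb{h_i+x-1+y}y\,F_\varepsilon(h_i+x+y;\,k_{i-1}-x,\,k_i-y).
\]
In a product $\prod_iT^\varepsilon_i(l_{i-1},l_i)$ the displayed powers of $q$ multiply to $q^{|l|}$. So the right side of \eqref{K} is
\[
\operatorname{tr}(T^0_1\cdots T^0_n)-\operatorname{tr}(T^1_1\cdots T^1_n).
\]

View $T_i^\varepsilon$ as a linear map from functions on $\{0,\dots,k_i\}$ to functions on $\{0,\dots,k_{i-1}\}$. The functions $y\mapsto\qb yj$ with $0\le j\le k_i$ form a basis of the source, and those with $j>k_i$ vanish. Lemma~\ref{local} with $(e,a,b)=(h_i+x,\,k_{i-1}-x,\,k_i)$ gives
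\[
\sum_yT^\varepsilon_i(x,y)\qb yj=q^{(1+2\varepsilon)j+\varepsilon(h_i+\varepsilon)}\qb{d_i}{k_i-j-\varepsilon}\qb{x+h_i-1+j}j .
\]
The last factor is a polynomial of degree $j$ in $q^x$. Comparing leading coefficients, it equals $q^{j(h_i-1+j)}\qb xj$ plus a linear combination of the $\qb x{j'}$ with $j'<j$.

In these bases, therefore, all the rectangular matrices $T_i^\varepsilon$ are upper triangular, with diagonal entries $q^{(j+\varepsilon)(h_i+j+\varepsilon)}\qb{d_i}{k_i-j-\varepsilon}$. Hence
\[
\operatorname{tr}(T^\varepsilon_1\cdots T^\varepsilon_n)=\sum_{j\ge\varepsilon}\ \prod_iq^{j(h_i+j)}\qb{d_i}{k_i-j}.
\]
The difference of the two traces is the term $j=0$, which is $N(h,k)$.
\end{proof}

\begin{lemma}\label{transfer}
If $\psi$ is $(h-\one)$-self-dual on $\Lambda$, then the function
\[
\varphi(k)=\sum_{0\le l\le k}q^{|l|}\psi(l)\,G(h+\partial l,k-l)
\]
is $h$-self-dual on $\Lambda$.
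\end{lemma}

\begin{proof}
Write $\psi(l)=\sum_{m\le l}c(m)N(h-\one+\partial m,l-m)$. By \eqref{K},
\[
\varphi(k)=\sum_{m\le k}q^{|m|}c(m)\,N(h+\partial m,k-m).
\]
By Lemma~\ref{crit}, $c(m)=q^{D(h-\one,m)}\overline{c(m)}$. By \eqref{D}, the coefficients $c'(m)=q^{|m|}c(m)$ satisfy $c'(m)=q^{D(h,m)}\overline{c'(m)}$. Apply Lemma~\ref{crit} again.
\end{proof}

\section{Proof of the formula in Theorem A}

For $h\in\ZZ^n$ let
\[
\Lambda(h)=\{k\in\NN^n:\ (\partial k)_i=0\text{ whenever }h_i<0\}.
\]
This is a lower set, it is closed under addition, and it increases with $h$. The condition on $k^j$ in \eqref{P} says that $k^j\in\Lambda(h-j\one)$. Hence $P(h,k)=0$ for $k\notin\Lambda(h)$, and $P(h,0)=1$. Separating the factor $j=0$ in \eqref{P} gives
\begin{equation}\label{rec}
P(h,k)=\sum_{0\le l\le k}q^{|l|}P(h-\one,l)\,G(h+\partial l,k-l)\qquad\text{for }k\in\Lambda(h).
\end{equation}

\begin{lemma}\label{deg}
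If $0\ne m\in\Lambda(e)$, then $G(e,m)\in\ZZ[q]$ and $2\deg G(e,m)<D(e,m)$.
\end{lemma}

\begin{proof}
Consider the product of the $F_\varepsilon$ in \eqref{G}. If $\varepsilon=1$ we may assume that all $m_i\ge1$. Put $s_i=m_{i-1}+m_i$, so that $D(e,m)=\sum_i(e_is_i+s_i^2/2)$.

The term of index $t$ in the $i$-th factor vanishes unless $t\le\min(m_{i-1},m_i)$. For such $t$ it is a monic polynomial of degree
\[
t(e_i+s_i-t)+\varepsilon(m_i-m_{i-1}).
\]
The numbers $\varepsilon(m_i-m_{i-1})$ sum to zero over $i$. Moreover
\[
e_is_i+\tfrac12s_i^2-2t(e_i+s_i-t)=e_i(s_i-2t)+\tfrac12(s_i-2t)^2\ge0,
\]
because $e_i\ge0$ or $s_i=t=0$. Equality holds exactly when $m_{i-1}=m_i=t$.

So if $m$ is not constant, both products have degree less than $D(e,m)/2$. If $m$ is constant, both are monic of degree $D(e,m)/2$, and their leading terms cancel.
\end{proof}

\begin{prop}\label{main}
For every $h\in\ZZ^n$, the function $P(h,\cdot)$ is $h$-self-dual on $\Lambda(h)$. Its values lie in $\ZZ[q]$, and $2\deg P(h,k)<D(h,k)$ for $0\ne k\in\Lambda(h)$.
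\end{prop}

\begin{proof}
We use induction on $\max_ih_i$. If this is negative, then $\Lambda(h)=\{0\}$ and there is nothing to prove. Assume the statement for $h-\one$, and put $\psi=P(h-\one,\cdot)$.

We claim that $\psi$ is $(h-\one)$-self-dual on the larger set $\Lambda(h)$. Let $k\in\Lambda(h)\setminus\Lambda(h-\one)$. Then $\psi(k)=0$, and there is an $i$ with $h_i=0$ and $(\partial k)_i>0$. If $l\le k$ and $\psi(l)\ne0$, then $l\in\Lambda(h-\one)$, so $(\partial l)_i=0$. Thus
\[
(h-\one+\partial l)_i=-1\qquad\text{and}\qquad(\partial(k-l))_i>0 .
\]
Therefore $R(h-\one+\partial l,k-l)$ contains the factor $q^0-1=0$. Both sides of the self-duality equation vanish at $k$, which proves the claim.

By \eqref{rec} and Lemma~\ref{transfer}, $P(h,\cdot)$ is $h$-self-dual on $\Lambda(h)$.

In a nonzero term of \eqref{rec} we have $l\in\Lambda(h-\one)$ and $k-l\in\Lambda(h+\partial l)$. By induction and Lemma~\ref{deg}, the term lies in $\ZZ[q]$, and twice its degree is at most
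\[
2|l|+D(h-\one,l)+D(h+\partial l,k-l)=D(h,k).
\]
The inequality is strict unless $l=k-l=0$.
\end{proof}

For $h\ge0$ we have $\Lambda(h)=\NN^n$. So Proposition~\ref{main} and Lemma~\ref{char} prove the formula in Theorem A.

\section{Positivity, and proof of Corollary C}

In the linear case the positivity of the factors in \eqref{P} is visible from \eqref{G}. In general it follows from a combinatorial description of $G$.

A \emph{descent} of a word in the letters $0,1$ is the position of a $1$ that is immediately followed by a $0$. Let $\operatorname{des}$ be the number of descents and $\operatorname{maj}$ their sum. By MacMahon's classical formula (see \cite{FH}), the sum of $q^{\operatorname{maj}}$ over the words with $a$ zeros, $b$ ones and $t$ descents is $q^{t^2}\qb at\qb bt$. Summing over $t$ gives $\qb{a+b}b$.

Let $W(m)$ be the set of tuples $w=(w_i)$, where $w_i$ is a word with $m_{i-1}$ zeros and $m_i$ ones. Call $w$ \emph{primitive} if there is no $s\ge\one$ such that, for every $i$, the word $w_i$ has a prefix that ends in $0$ and consists of $s_{i-1}$ zeros and $s_i$ ones.

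\begin{prop}\label{words}
For all $e\in\ZZ^n$ and $m\in\NN^n$,
\[
G(e,m)=\sum_{w\in W(m)\ \mathrm{primitive}}q^{\sum_i(\operatorname{maj}w_i+e_i\operatorname{des}w_i)} .
\]
\end{prop}

\begin{proof}
Both sides are polynomials in the $q^{e_i}$, so we may assume $e\ge\one$. The identities \eqref{K} with $h\ge\one$ determine the values $G(h,k)$ for $h\ge\one$ by induction on $|k|$. It therefore suffices to prove these identities with $G$ replaced by the sum over primitive tuples.

The polynomial $N(h,k)$ is the sum of $q^{\sum\operatorname{maj}u_i}$ over the tuples $u$ in which $u_i$ has $h_i+k_{i-1}$ zeros and $k_i$ ones. Fix $u$. For $0\le l\le k$, let $\sigma(l)_i$ be the number of ones before the $(h_i+l_{i-1})$-th zero of $u_i$. Then $\sigma$ is an order-preserving self-map of the finite lattice $\{0\le l\le k\}$, so it has a greatest fixed point.

A vector $l$ is fixed exactly when each $u_i$ factors as $v_i0w_i$, where $v_i$ has $h_i-1+l_{i-1}$ zeros and $l_i$ ones. In that case $w\in W(k-l)$. For $0\le s\le k-l$, the vector $l+s$ is then fixed exactly when each $s_i$ is the number of ones before the $s_{i-1}$-th zero of $w_i$. This number is read as $0$ if $s_{i-1}=0$, so such an $s$ is either $0$ or at least $\one$. Thus $l$ is the greatest fixed point if and only if $w$ is primitive.

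Finally,
\[
\operatorname{maj}u_i=\operatorname{maj}(v_i0)+\operatorname{maj}w_i+(h+\partial l)_i\operatorname{des}w_i .
\]
Put $c=(h+\partial l)_i$. Subtracting the words that end in $1$ gives
\[
\sum_{v_i}q^{\operatorname{maj}(v_i0)}=\qb c{l_i}-\qb{c-1}{l_i-1}=q^{l_i}\qb{c-1}{l_i}.
\]
The product of these sums over $i$ is $q^{|l|}N(h-\one,l)$. Grouping the tuples $u$ by their greatest fixed point gives the required identity.
\end{proof}

If $m\in\Lambda(e)$, then $w_i$ is empty whenever $e_i<0$. So $G(e,m)\in\NN[q]$, and the proof of Theorem A is complete.

\begin{proof}[Proof of Corollary C]
At $q=1$ we have $F_0(e;a,b)=\binom{a+b}b$ for every $e$. By Theorem A, the generating function is therefore a product over $j\ge0$. The $j$-th factor is obtained from
\[
A(z_1,\dots,z_{n-1})=\sum_{m\in\NN^{n-1}}z^m\prod_{i=2}^{n-1}\binom{m_{i-1}+m_i}{m_i}
\]
by setting $z_i=0$ whenever $\min(h_i,h_{i+1})<j$.

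It remains to prove the classical identity $A=1/Q$, where $Q=\sum_J\prod_{i\in J}(-z_i)$ and $J$ runs over all subsets of $\{1,\dots,n-1\}$ without consecutive elements. This is clear for at most one variable. Summing over the last index gives
\[
A(z_1,\dots,z_b)=(1-z_b)^{-1}A\bigl(z_1,\dots,z_{b-2},\,z_{b-1}/(1-z_b)\bigr).
\]
Distinguishing whether $b-1\in J$ shows that $1/Q$ satisfies the same recursion.
\end{proof}

\section{Arbitrary coefficients}\label{modular}

The stabilizers in $\Gamma$ are connected, and their reductive quotients are products of general linear groups. So equivariant local systems on orbits are constant, and $H^{\mathrm{odd}}_\Gamma(\OO_s;\Bbbk)=0$. Hence the theory of \cite{JMW} applies to the equivariant derived category, which is Krull--Schmidt. A complex is \emph{even} if it and its Verdier dual have no odd cohomology sheaves. We use the following facts from \cite[\S\S2.2, 2.3, 3.3]{JMW}.
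\begin{enumerate}
\item[(J1)] An indecomposable even complex has support $X_s$ for some $s$, restricts to some $\Bbbk[-2j]$ on $\OO_s$, and is determined by $s$ and $j$. It is denoted $\mathcal E_s[-2j]$. The complex $\mathcal E_s[\dim\OO_s]$ is Verdier self-dual.
\item[(J2)] Let $i_s$ be the inclusion of $\OO_s$. The multiplicity of $\mathcal E_s[-2j]$ in an even complex $K$ is the rank of the natural map $\mathcal H^{2j}(i_s^!K)\to\mathcal H^{2j}(i_s^*K)$.
\end{enumerate}

The complex $R\pi_{r*}\Bbbk$ is even, since $Z_r$ is smooth and $\pi_r$ is proper with products of Grassmannians as fibres. So $\mathcal E_r$ exists as a summand of it. As in \eqref{NCP} we get
\begin{equation}\label{NCPk}
\mathsf N=\mathsf C^\Bbbk\,\mathsf P^\Bbbk .
\end{equation}
Here $\mathsf C^\Bbbk_{r,s}$ is the graded multiplicity of $\mathcal E_s$ in $R\pi_{r*}\Bbbk$, and $\mathsf P^\Bbbk_{r,s}$ is the stalk polynomial of $\mathcal E_r$ on $\OO_s$. For $\Bbbk=\QQ$ this is \eqref{NCP}.

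We compute $\mathsf C^\Bbbk$ using generic quiver Grassmannians, which appear in a similar role in characteristic zero in \cite{N2}. From now on, a \emph{representation} is a tuple of linear maps $g_i\colon H_{i+1}\to H_i$.

Suppose $e'\in\NN^n$ has a zero entry. Representations of dimension $e'$ are then representations of a quiver of type $A$. So they have a dense orbit, and a point $H'$ of this orbit is \emph{rigid}, that is, $\operatorname{Ext}^1(H',H')=0$. For $a'\in\ZZ^n$, let $Y(e',a')$ be the projective scheme of subrepresentations of codimension $a'$ in $H'$. It may be empty.

The next lemma is known \cite{CEFR}. We recall the proof, which is the diagonal argument of Ellingsrud and Str{\o}mme \cite{ES}.

\begin{lemma}\label{diag}
The scheme $Y=Y(e',a')$ is smooth and of pure dimension. The ring $H^*(Y;\ZZ)$ is torsion-free and is generated by the Chern classes of the tautological bundles.
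\end{lemma}

\begin{proof}
For $(U,U')\in Y\times Y$, the map
\[
\bigoplus_i\Hom(U_i,H'_i/U'_i)\to\bigoplus_i\Hom(U_{i+1},H'_i/U'_i),\qquad\phi\mapsto g\phi-\phi g,
\]
has cokernel $\operatorname{Ext}^1(U,H'/U')$. This is a quotient of $\operatorname{Ext}^1(H',H')=0$, because the category of representations is hereditary. For $U=U'$ the map is the differential of the equations of $Y$ in a product of Grassmannians. Hence $Y$ is smooth, and the kernels form a vector bundle of rank $\dim Y$ on $Y\times Y$.

The section $U\to H'\to H'/U'$ of this bundle has the diagonal as its zero scheme. So the class of the diagonal is the top Chern class of the bundle. It therefore has the form $\sum_\lambda\alpha_\lambda\times\beta_\lambda$, where $\alpha_\lambda$ and $\beta_\lambda$ are integral polynomials in the tautological Chern classes. Thus $x=\sum_\lambda(\int_Yx\alpha_\lambda)\beta_\lambda$ for every $x\in H^*(Y;\ZZ)$. This gives both assertions about cohomology.
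\end{proof}

Put $y(e',a')=q^{-(\dim Y)/2}\sum_j\operatorname{rk}H^{2j}(Y;\ZZ)\,q^j$, and $y(e',a')=0$ if $Y$ is empty. We write $L(\nu)_\lambda$ for the weight space of weight $\lambda$.

\begin{prop}\label{mult}
Let $\OO_r$ and $\OO_s$ be any orbits. Put $e=h(s)$, $a=r-s$ and $\nu=\min_ie_i$. Choose $i_0$ with $e_{i_0}=\nu$, and put $t=a_{i_0}$. Then
\[
\mathsf C^\Bbbk_{r,s}=q^{(\dim\OO_r-\dim\OO_s)/2}\cdot\dim L(\nu)_{\nu-2t}\cdot y(e-\nu\one,\,a-t\one).
\]
\end{prop}

\begin{proof}
If $a\not\ge0$, then $t<0$ or $a-t\one\not\ge0$, and both sides vanish. So let $a\ge0$. Since $e=h(r)+\partial a$, we have $0\le t\le\nu$.

The module $L(\nu)$ is the span of the $\nu$-th powers of binary linear forms over $\overline\Bbbk$. Hence $\dim L(\nu)_{\nu-2t}$ is $1$ if $\binom\nu t\ne0$ in $\Bbbk$, and $0$ otherwise.

\emph{Step 1: reduction to an Euler class.}
Fix $f\in\OO_s$. Put $H_i=\ker f_i/\operatorname{im}f_{i-1}$ and $B=\pi_r^{-1}(f)$. On $B$ we have the tautological bundles $\mathcal U_i\subset H_i$ and $\mathcal Q_i=H_i/\mathcal U_i$, where $\mathcal Q_i$ has rank $a_i$.

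The subvariety $\pi_r^{-1}(\OO_s)$ of $Z_r$ is a homogeneous fibre bundle over $\OO_s$ with fibre $B$, so it is smooth. Let $c$ be its codimension, and let $\mathcal N$ be the restriction to $B$ of its normal bundle. By proper base change, the map in (J2) for $K=R\pi_{r*}\Bbbk$ is, at $f$, the multiplication
\[
c_c(\mathcal N)\colon H^{2j-2c}(B;\Bbbk)\to H^{2j}(B;\Bbbk).
\]

Put $\mathcal W=\bigoplus_i\Hom(\mathcal U_{i+1},\mathcal Q_i)$. The dimension formula for the resolutions, applied to the dimension vector $e$, gives $D(h(r),a)=\dim B+\operatorname{rk}\mathcal W$. Hence
\begin{equation}\label{dims}
c=\operatorname{rk}\mathcal W,\qquad\dim\OO_r-\dim\OO_s=\dim B+c .
\end{equation}
In $K$-theory,
\[
TZ_r=\sum_i\bigl(\Hom(U_i,V_i/U_i)+\Hom(V_i/U_i,U_{i+1})\bigr).
\]
On $B$, the bundles $U_i$ and $V_i/U_i$ differ from $\mathcal U_i$ and $\mathcal Q_i$ by trivial bundles of ranks $s_{i-1}$ and $s_i$. So, modulo trivial bundles,
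\[
TZ_r|_B=TB+\mathcal W^*+\sum_is_i(\mathcal U_i^*+\mathcal Q_i^*+\mathcal U_{i+1}+\mathcal Q_{i+1})=TB+\mathcal W^* .
\]
The normal bundle of $B$ in $\pi_r^{-1}(\OO_s)$ is trivial. It follows that $c_c(\mathcal N)=\pm c_c(\mathcal W)$.

\emph{Step 2: a generic section.}
A representation $g$ on $H=\bigoplus H_i$ defines a section of $\mathcal W$. Its zero locus $Y_g\subset B$ consists of the subrepresentations of codimension $a$. These sections generate $\mathcal W$. So for $g$ in a dense open set the section is transverse to the zero section, and $[Y_g]=c_c(\mathcal W)$.

Since all $e_i\ge\nu$, there is also a dense open set of $g$ for which $g^n$ has $\nu$ distinct nonzero eigenvalues on $H_{i_0}$. For such $g$, the generalized eigenspaces of $g^n$ give a decomposition
\[
H=H'\oplus T_1\oplus\dots\oplus T_\nu .
\]
Each $T_b$ is simple of dimension vector $\one$, and $H'$ has dimension vector $e-\nu\one$, with $H'_{i_0}=0$. Perturbing $g$ on $H'$ shows that the $g$ with $H'$ rigid are dense. Choose $g$ with all these properties.

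Every subrepresentation splits along the generalized eigenspaces. If it has codimension $a$, then looking at the vertex $i_0$ shows that it omits exactly $t$ of the $T_b$. So $Y_g$ is a disjoint union of $\binom\nu t$ copies of $Y=Y(e-\nu\one,a-t\one)$.

On each copy, $\mathcal U_i$ is the direct sum of the tautological bundle of $Y$ and a trivial bundle. The Chern classes of the $\mathcal U_i$ generate $H^*(B;\ZZ)$. Hence all the copies induce the same map $\rho\colon H^*(B;\ZZ)\to H^*(Y;\ZZ)$, and $\rho$ is surjective by Lemma~\ref{diag}. We obtain
\[
\int_Bc_c(\mathcal W)\,x\,x'=\binom\nu t\int_Y\rho(x)\rho(x').
\]

\emph{Step 3: the rank.}
Tensor with $\Bbbk$ and apply Poincar\'e duality to $B$ and $Y$, whose integral cohomology is torsion-free. If $\binom\nu t=0$ in $\Bbbk$, or if $Y$ is empty, multiplication by $c_c(\mathcal W)$ is zero. Otherwise its kernel is the kernel of $\rho\otimes\Bbbk$, and so
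\[
\mathsf C^\Bbbk_{r,s}=q^c\sum_j\operatorname{rk}H^{2j}(Y;\ZZ)\,q^j .
\]
In this case $\dim Y=\dim B-c$, and \eqref{dims} gives $2c+\dim Y=\dim\OO_r-\dim\OO_s$. The formula follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
Define a matrix $\mathsf A$ as follows. For each orbit $\OO_s$, with $\nu=\min_ih(s)_i$, and for $0\le 2j\le\nu$, put
\[
\mathsf A_{s+j\one,\,s}=q^{(\dim\OO_{s+j\one}-\dim\OO_s)/2}\,[\Delta(\nu):L(\nu-2j)] .
\]
All other entries are zero.

In Proposition~\ref{mult}, replacing $s$ by $s+j\one$ replaces $(e,a,\nu,t)$ by
\[
(e-2j\one,\ a-j\one,\ \nu-2j,\ t-j).
\]
This leaves $e-\nu\one$, $a-t\one$ and $\nu-2t$ unchanged. Moreover
\[
\sum_j[\Delta(\nu):L(\nu-2j)]\,\dim L(\nu-2j)_{\nu-2t}=\dim\Delta(\nu)_{\nu-2t},
\]
and $\Delta(\nu)$ has the character of the simple module in characteristic zero. Applying Proposition~\ref{mult} to $\Bbbk$ and to $\QQ$ gives $\mathsf C^\Bbbk\mathsf A=\mathsf C$. By \eqref{NCP} and \eqref{NCPk},
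\[
\mathsf P^\Bbbk=(\mathsf C^\Bbbk)^{-1}\mathsf C\,\mathsf P=\mathsf A\,\mathsf P .
\]
Since $D(h,j\one)/2=j|h|+nj^2$, Theorem A turns this into the stated formula.

In the linear case $k_n=0$, so only the term $j=0$ occurs. The stalk polynomial of $\mathcal E_r$ on $\OO_{r-k}$ is then $P(h,k)$. For $k\neq0$, twice its degree is less than the codimension $D(h,k)$. So the self-dual complex $\mathcal E_r[\dim\OO_r]$ satisfies the strict support and cosupport conditions, which characterize the intersection complex.
\end{proof}

\begin{thebibliography}{CEFR}

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[CEFR]{CEFR} G.~Cerulli Irelli, F.~Esposito, H.~Franzen, M.~Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. 379 (2021).

\bibitem[ES]{ES} G.~Ellingsrud, S.~A.~Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$}, J. Reine Angew. Math. 441 (1993).

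\bibitem[FKR]{FKR} X.~Fang, D.~Kus, M.~Reineke, \emph{Two remarks on decomposition numbers of standard modules for quantum affine $\mathfrak{sl}_2$}, arXiv:2605.22571.

\bibitem[FR]{FR} X.~Fang, M.~Reineke, \emph{Local intersection cohomology of varieties of complexes}, arXiv:2502.07688.

\bibitem[FH]{FH} J.~F\"urlinger, J.~Hofbauer, \emph{$q$-Catalan numbers}, J. Combin. Theory Ser. A 40 (1985).

\bibitem[H1]{H1} A.~Henderson, \emph{Two-row nilpotent orbits of cyclic quivers}, arXiv:math/0111184.

\bibitem[H2]{H2} A.~Henderson, \emph{Nilpotent orbits of linear and cyclic quivers and Kazhdan--Lusztig polynomials of type A}, Represent. Theory 11 (2007), 95--121.

\bibitem[JMW]{JMW} D.~Juteau, C.~Mautner, G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014); arXiv:0906.2994.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).

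\bibitem[L]{L} G.~Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981).

\bibitem[Ma]{Ma} R.~Ma, \emph{Proofs of a conjecture by Lusztig--Schiffmann--Hubery and inverse $\hat{\mathcal A}^{(1)}_{n-1}$ Kazhdan--Lusztig polynomials}, arXiv:2612.13397.

\bibitem[N1]{N1} H.~Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of quantum affine algebras}, Ann. of Math. 160 (2004).

\bibitem[N2]{N2} H.~Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. 51 (2011).

\end{thebibliography}
\end{document}
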